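\documentclass[reqno]{amsart}
\usepackage[british]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\newtheorem{re}[equation]{Remark}
\newtheorem{rec}[equation]{Recollection}
\newtheorem{cons}[equation]{Construction}

\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\perm}{\mathsf{perm}}
\newcommand{\Perm}{\mathsf{Perm}}
\newcommand{\DPerm}{\mathcal{D}\mathsf{Perm}}
\newcommand{\Kb}{\mathcal{K}_{\mathrm{b}}}
\newcommand{\HR}{\mathrm{H}\underline{R}}
\newcommand{\Hk}{\mathrm{H}\underline{k}}
\newcommand{\PS}{\mathcal{P}_{\Sigma}}
\newcommand{\CFb}{\mathrm{CF}_{\mathrm{b}}}
\newcommand{\cA}{\mathcal{A}}
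\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bS}{\mathbb{S}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\infl}{infl}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator*{\colim}{colim}

\title{Modular fixed points via invariant matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the three main results of Fuhrmann's paper \cite{Fuh25}. For a profinite group, modules over the Eilenberg-MacLane spectrum of a constant Mackey functor are derived permutation modules. Under this equivalence, geometric fixed points followed by a base change become the modular fixed points of Balmer-Gallauer. For a (pro-)$p$-group and a field of characteristic $p$, the Picard group is the group of Borel-Smith functions, a theorem which for finite groups is due to Miller. The proofs work with the matrices of maps between permutation modules. They need no weight structures, global homotopy theory or Dade groups.
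\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A map of permutation modules $R(X)\to R(Y)$ for a group $G$ is a $G$-invariant matrix indexed by $Y\times X$. If $H\leq G$ is a $p$-subgroup and $p=0$ in $R$, then deleting the rows and columns which are not fixed by $H$ respects matrix multiplication. The resulting functor
$$\Br^H\colon R(X)\mapsto R(X^H)$$
is the Brauer quotient \cite{Bro85}. Balmer and Gallauer extended it to the derived category of permutation modules $\DPerm(G;R)$ under the name \emph{modular fixed points} \cite{BG25a,BG25b}. Stable homotopy theory has its own extension of $X\mapsto X^H$, the geometric fixed point functor $\Phi^H$. Fuhrmann \cite{Fuh25} related the two by means of the constant Mackey functor $\underline{R}$, in the following three results.
\begin{enumerate}
\item For every profinite group $G$ and commutative ring $R$ there is a symmetric monoidal equivalence (Theorem~\ref{thm:equivalence})
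$$\Mod_{\HR}(\Sp^G)\simeq\DPerm(G;R).$$
\item If $p=0$ in $R$ and $H$ is a closed pro-$p$-subgroup, then $\Phi^H$ followed by extension of scalars along a ring map $\Phi^H(\HR)\to\HR$ corresponds to the functor of Balmer-Gallauer (Theorem~\ref{thm:comparison}).
\item If $G$ is a $p$-group or a pro-$p$-group and $k$ is a field of characteristic $p$, then
$$\Pic(\Mod_{\Hk}(\Sp^G))\cong\CFb(G),$$
the group of Borel-Smith functions (Theorem~\ref{thm:picard}, Corollary~\ref{cor:prop}).
\end{enumerate}
We reprove all three in this generality. No result of \cite{Fuh25} is used.

\medskip
\noindent For (1), the first proof in \cite{Fuh25} goes through derived Mackey functors. The second compares generators, as we do. It identifies them through a presentation of permutation modules by spans and relations, and concludes by the weight structure results of \cite{Sos19,Aok20}. We use a functor in the opposite direction, which takes $\pi_0$ of the underlying spectrum. It leaves no relations to check, and by duality its full faithfulness is the definition of $\underline{R}$. The passage from generators to the whole category is the usual Morita argument \cite{SS03}. For the resulting presheaf description see also \cite[Example 2.15]{BCN25}.

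For (2), we observe that there is only one $R$-linear tensor functor which linearises $H$-fixed points, since the matrix of a map is a linear form on a permutation module (Lemma~\ref{lem:rigidity}). The principle that such functors are controlled by their values on $G$-sets also occurs in the work of Harman-Snowden \cite{HS22}. The ring map is determined on underlying homotopy groups, so we can define it directly for profinite groups. This replaces the construction in \cite[Construction 6.28]{Fuh25}, which uses global spectra and partially lax limits.

\medskip
\noindent The isomorphism (3) for finite $p$-groups is Miller's classification of endotrivial complexes \cite{Mil23,Mil24a,Mil24b}. The proofs in \cite{Mil24b} and \cite{Fuh25} pass through the Dade group and the theorem of Bouc-Yal\c{c}\i n on the kernel of the Bouc homomorphism \cite{BY07}. The latter proof also uses the conservativity theorem of \cite{BG25a}, weight conservativity, and the realisation of Borel-Smith functions by real representations \cite{DH81}, \cite[Theorem III.5.4]{tD87}. We assume none of these. One computation with matrix entries (Lemma~\ref{lem:cycle}) yields both the injectivity of the map in (3) and the Borel-Smith conditions. Surjectivity is an induction on the group order, which we give in full. Apart from standard facts about the stable module category, the only outside inputs to this part are the periods of the cohomology of four small groups and the list of $p$-groups whose abelian normal subgroups are cyclic.

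Several ideas in this part have precedents. Miller uses complexes of minimal length to prove injectivity in \cite{Mil23}. Deriving the Borel-Smith conditions from periodicity on subquotients is classical Smith theory, and versions for chain complexes appear in \cite{HY14,Mil24a}. Proposition~\ref{prop:realisation} is the theorem of Dotzel-Hamrick and tom Dieck just cited. Our proof of it is a version of the familiar induction along a normal subgroup $C_p\times C_p$, which goes back to Roquette \cite{Roq58} and also underlies \cite{BY07}.

\medskip
\noindent\textbf{Organisation of the paper.} Section~\ref{sec:modules} finds permutation modules inside $\Mod_{\HR}(\Sp^G)$, and Section~\ref{sec:dperm} deduces (1). Section~\ref{sec:fixed} constructs the modular fixed point functor and proves (2). Section~\ref{sec:picard} proves (3).

\medskip
\noindent\textbf{Notations and conventions.} Unless stated otherwise, $G$ is profinite and $R$ is a commutative ring. Actions on finite sets are continuous, and limits or colimits over $N$ run through the open normal subgroups of $G$. We write $\perm(G;R)$ for the category of the modules $R(X)$ with $X$ a finite $G$-set, and $f_{yx}$ for the matrix entries of $f\colon R(X)\to R(Y)$. The value $\underline{R}(X)$ is the ring of $G$-invariant functions $X\to R$. Restrictions are given by pullback and transfers by summation over fibres. A \emph{tensor category} is an additive category with a biadditive symmetric monoidal structure, and a \emph{tensor functor} is additive and symmetric monoidal. In an $\infty$-category, $\Hom$ denotes homotopy classes of maps. Complexes are graded homologically.

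\section{Modules in Equivariant Spectra}\label{sec:modules}

We first list the foundational facts that we need, and then compute the maps between free modules on finite $G$-sets.

\begin{rec}\label{rec:spectra}
The $\infty$-category $\Sp^G$ is stable and presentably symmetric monoidal, and has the following properties. See \cite{LMS86} for finite groups and \cite{Fau08,BBB24} for profinite groups.
\begin{enumerate}
\item The functor $X\mapsto\Sigma^\infty X_+$ on finite $G$-sets is symmetric monoidal and takes disjoint unions to sums. Its values are self-dual, and they are compact generators.
\item These objects generate the connective part of a t-structure whose heart is the category of Mackey functors. The functor $\pi_0$ to the heart is symmetric monoidal on connective objects. In particular $\HR$ is a commutative algebra, and $\Hom(\Sigma^\infty X_+,\Sigma^n\HR)$ is $\underline{R}(X)$ for $n=0$ and zero otherwise.
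\item $\Sp^G$ is the colimit of the $\Sp^{G/N}$ along inflation. Thus $E\simeq\colim_N\infl(E^N)$ for all $E\in\Sp^G$, where $E^N$ denotes categorical fixed points.
\end{enumerate}
\end{rec}

\begin{cons}
For $E\in\Sp^G$ let
$$u(E)=\pi_0(\res^G_1E)=\colim_N\Hom(\Sigma^\infty (G/N)_+,E).$$
This is a discrete $G$-module, and $u$ is lax symmetric monoidal. As $u(\HR)=R$, we obtain a lax symmetric monoidal functor $u$ from $\HR$-modules to discrete $RG$-modules.

For a finite $G$-set $X$ put $\HR[X]=\HR\otimes\Sigma^\infty X_+$. Its underlying spectrum is $\mathrm{H}R\otimes\Sigma^\infty X_+$. Hence $u(\HR[X])=R(X)$, naturally in $X$ and compatibly with products. Let $\cH(G)\subseteq\Mod_{\HR}(\Sp^G)$ be the full subcategory on the $\HR[X]$. Its objects are self-dual compact generators. It contains the unit and is closed under finite sums and tensor products.
\end{cons}

\begin{prop}\label{prop:generators}
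For $a,b\in\cH(G)$ and $n\neq0$ we have $\Hom(a,\Sigma^nb)=0$. The functor $u\colon\cH(G)\to\perm(G;R)$ is an $R$-linear equivalence of tensor categories.
\end{prop}
\begin{proof}
By self-duality,
$$\Hom(\HR[X],\Sigma^n\HR[Y])\cong\Hom_{\Sp^G}(\Sigma^\infty(X\times Y)_+,\Sigma^n\HR),$$
which vanishes for $n\neq0$. So $\cH(G)$ is an ordinary category. On it, $u$ is essentially surjective, $R$-linear and symmetric monoidal, because $R(X)\otimes_RR(Y)=R(X\times Y)$. It therefore preserves duals, and full faithfulness need only be checked on maps into the unit. There $u$ is the map
$$\underline{R}(X)=\Hom(\HR[X],\HR)\longrightarrow\Hom_{RG}(R(X),R)$$
which restricts a class along the maps $G/N\to X$ given by the points of $X$. In other words, it extends an invariant function on $X$ linearly. This is a bijection.
\end{proof}

\section{Derived Permutation Modules}\label{sec:dperm}

Both sides of the desired equivalence are freely generated by $\perm(G;R)$, in a sense which we now make precise.

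\begin{rec}\label{rec:dperm}
Let $\mathcal{K}(\Perm(G;R))$ be the $\infty$-category of complexes of arbitrary permutation modules up to chain homotopy. Then $\DPerm(G;R)$ is the localising subcategory generated by $\perm(G;R)$, with the tensor product over $R$. Equivalently, it is the quotient by the complexes whose fixed points under all open subgroups are acyclic. The objects of $\perm(G;R)$ are compact generators, and the compact part is the bounded homotopy category $\Kb(\perm(G;R)^\natural)$ of the idempotent completion \cite[Proposition 3.9, Corollary 3.10]{BG23}.
\end{rec}

\begin{rec}\label{rec:psigma}
For a small tensor category $\cA$, let $\PS(\cA;\Sp)$ be the $\infty$-category of functors $\cA^{\mathrm{op}}\to\Sp$ which preserve finite products. It is stable and presentably symmetric monoidal. The Yoneda functor $y\colon\cA\to\PS(\cA;\Sp)$ is symmetric monoidal, its values are compact generators, and the mapping spectrum from $y(a)$ to $y(b)$ is the Eilenberg-MacLane spectrum of $\Hom_\cA(a,b)$. For any stable presentably symmetric monoidal $\cD$, restriction along $y$ is an equivalence from symmetric monoidal left adjoints $\PS(\cA;\Sp)\to\cD$ to additive symmetric monoidal functors $\cA\to\cD$. See \cite[Propositions 4.8.1.10, 4.8.2.18]{Lur17} and \cite[Section C.1.5]{Lur18}.
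\end{rec}

\begin{lem}\label{lem:morita}
Let $\cC$ be stable and presentably symmetric monoidal. Let $\cA\subseteq\cC$ be a full subcategory of compact generators which contains the unit and is closed under finite sums and tensor products. If $\Hom(a,\Sigma^nb)=0$ for all $a,b\in\cA$ and $n\neq0$, then the inclusion extends to a symmetric monoidal equivalence $\PS(\cA;\Sp)\simeq\cC$. In particular, a symmetric monoidal left adjoint out of $\cC$ is determined by its restriction to $\cA$.
\end{lem}
\begin{proof}
The mapping spaces of $\cA$ are discrete, so Recollection~\ref{rec:psigma} provides the extension. On mapping spectra between the $y(a)$ it is an isomorphism on $\pi_0$, and all other homotopy groups vanish on both sides. A left adjoint which takes compact generators to compact generators and preserves the mapping spectra between them is an equivalence.
\end{proof}

\begin{thm}[{cf.\ \cite[Corollary 4.8, Theorem 5.12]{Fuh25}}]\label{thm:equivalence}
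The functor $u$ on $\cH(G)$ extends to an equivalence of symmetric monoidal $\infty$-categories
$$\Mod_{\HR}(\Sp^G)\simeq\DPerm(G;R).$$
Restriction to the trivial group corresponds to forgetting the action. For a pointed finite $G$-CW complex $X$, the module $\HR\otimes\Sigma^\infty X$ corresponds to the reduced cellular chain complex $C_\bullet(X;R)$.
\end{thm}
\begin{proof}
By Proposition~\ref{prop:generators} and Lemma~\ref{lem:morita}, both sides are $\PS(\perm(G;R);\Sp)$. The two functors to $\cD(R)$ agree on $\cH(G)$ by the definition of $u$, so they agree.

For the last claim, suppose that the $(n-1)$-skeleton corresponds to $C_{\leq n-1}$, compatibly with the projection onto the top cells. Then the $n$-skeleton corresponds to the cone of a chain map $\Sigma^{n-1}C_n\to C_{\leq n-1}$. Its only component $C_n\to C_{n-1}$ is obtained by projecting onto the top cells and applying $u$. So it is the cellular differential, and the cone is $C_{\leq n}$.
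\end{proof}

\section{Geometric and Modular Fixed Points}\label{sec:fixed}

In this section $p$ is a prime with $p=0$ in $R$, the subgroup $H\leq G$ is closed and pro-$p$, and $W=N_G(H)/H$. A non-trivial finite $H$-orbit has cardinality divisible by $p$. So for an $H$-invariant function $\varphi\colon Y\to R$ on a finite $H$-set,
\begin{equation}\label{eq:count}
\sum_{y\in Y}\varphi(y)=\sum_{y\in Y^H}\varphi(y).
\end{equation}

\begin{rec}
Define $\Br^H\colon\perm(G;R)\to\perm(W;R)$ by $\Br^H(R(X))=R(X^H)$ on objects, and by restricting matrices from $Y\times X$ to $Y^H\times X^H$ on morphisms. Applying \eqref{eq:count} to $y\mapsto g_{zy}f_{yx}$, for $H$-fixed $x$ and $z$, shows that this is a functor. It is an $R$-linear tensor functor and commutes with transposition.

This is the classical Brauer quotient. Indeed, the transfers from proper open subgroups of $H$ span the same submodule of $R(X)^H$ as the sums over non-trivial orbits, and the quotient map reads off the coefficients at $X^H$. The modular fixed point functor of Balmer-Gallauer \cite[Definition 5.10]{BG25a}, \cite[Construction 2.11]{BG25b} is the extension of $\Br^H$ to a symmetric monoidal left adjoint $\DPerm(G;R)\to\DPerm(W;R)$. On bounded complexes it is given by applying $\Br^H$ in each degree.
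\end{rec}

\begin{lem}\label{lem:rigidity}
Let $F\colon\perm(G;R)\to\perm(W;R)$ be an $R$-linear tensor functor. Suppose that there are isomorphisms $F(R(X))\cong R(X^H)$ which are monoidal and natural for maps of finite $G$-sets. Then they form an isomorphism of tensor functors $F\cong\Br^H$.
\end{lem}
\begin{proof}
Identify $F(R(X))$ with $R(X^H)$. We must show that $F$ restricts matrices. First let $\varphi\colon R(Z)\to R$ be an invariant linear form. On each orbit $O\subseteq Z$ it is a scalar multiple of the map induced by $O\to G/G$. By naturality and $R$-linearity, $F(\varphi)$ is the restriction of $\varphi$ to $Z^H$. In particular, $F$ takes the Kronecker form $\delta_Y\colon R(Y\times Y)\to R$ to $\delta_{Y^H}$.

The matrix of an arbitrary map $f\colon R(X)\to R(Y)$ is the linear form $\delta_Y\circ(1\otimes f)$ on $R(Y\times X)$. Its restriction to $Y^H\times X^H$ is therefore
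$$F(\delta_Y\circ(1\otimes f))=\delta_{Y^H}\circ(1\otimes F(f)),$$
which is the matrix of $F(f)$.
\end{proof}

\begin{rec}\label{rec:geometric}
The geometric fixed point functor $\Phi^H\colon\Sp^G\to\Sp^W$ is a symmetric monoidal left adjoint with $\Phi^H\Sigma^\infty X\simeq\Sigma^\infty X^H$, naturally and monoidally in $X$. In particular it preserves connective objects. Moreover $\Phi^H\circ\infl^G_{G/N}$ is $\Phi^{HN/N}$ followed by restriction along the induced map of Weyl groups. See \cite[Section II.9]{LMS86} and \cite[Section 6]{BBB24}.

For finite $G$, the underlying spectrum of $\Phi^HE$ is $(\tilde E\mathcal{F}\otimes E)^H$, where $\mathcal{F}$ is the family of proper subgroups of $H$. The $H$-space $\tilde E\mathcal{F}$ is built from $S^0$ by attaching cells of positive dimension with isotropy in $\mathcal{F}$. For connective $E$ this gives the standard formula
\begin{equation}\label{eq:pi0}
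u(\Phi^HE)=\pi_0^H(E)\Big/\sum_{K\lneq H}\mathrm{tr}^H_K\,\pi_0^K(E).
\end{equation}
\end{rec}

\begin{lem}\label{lem:eta}
The ring map $\eta\colon R=\Hom(\bS,\HR)\to\Hom(\bS,\Phi^H\HR)\to u(\Phi^H\HR)$ is an isomorphism. In particular, $W$ acts trivially on its target.
\end{lem}
\begin{proof}
For finite $G$ this is \eqref{eq:pi0}, since the transfers are multiplication by $[H:K]=0$. In general, $(\HR)^N$ is the spectrum $\HR$ for the group $G/N$. So Recollections \ref{rec:spectra}(3) and \ref{rec:geometric} give
$$u(\Phi^H\HR)\cong\colim_N u(\Phi^{HN/N}\HR),$$
and $\eta$ is the colimit of the corresponding isomorphisms for the groups $G/N$.
\end{proof}

\begin{lem}\label{lem:maps}
Let $A$ be a connective commutative algebra in $\Sp^W$. Then $u$ identifies the space of algebra maps $A\to\HR$ with the set of $W$-invariant ring maps $u(A)\to R$.
\end{lem}
\begin{proof}
By truncation, the space in question is the set of maps of Green functors $\pi_0A\to\underline{R}$. The restrictions of $\underline{R}$ between orbits are identities. So the only possible such map inducing a given $\varphi\colon u(A)\to R$ has the components
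$$\pi_0^K(A)\longrightarrow u(A)\xrightarrow{\ \varphi\ }R,\qquad K\leq W\text{ open}.$$
For invariant $\varphi$ these ring maps commute with restrictions and conjugations. They also commute with transfers: in $u(A)$ the transfer from $L$ to $K$ becomes a sum of $[K:L]$ translates, and $\varphi$ takes the same value on all of them.
\end{proof}

\begin{defi}
Let $\psi_H\colon\Phi^H\HR\to\HR$ be the algebra map with $u(\psi_H)=\eta^{-1}$. The \emph{equivariant modular fixed point functor} is
$$\Psi^H\colon\Mod_{\HR}(\Sp^G)\to\Mod_{\HR}(\Sp^W),\qquad M\mapsto\HR\otimes_{\Phi^H\HR}\Phi^HM.$$
\end{defi}

This is a symmetric monoidal left adjoint. Base change preserves free modules, so there is an equivalence of symmetric monoidal functors of $E\in\Sp^G$
\begin{equation}\label{eq:free}
\Psi^H(\HR\otimes E)\simeq\HR\otimes\Phi^HE.
\end{equation}
On the endomorphism ring $R$ of the unit, $\Psi^H$ induces $u(\psi_H)\circ\eta=\mathrm{id}$.

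\begin{thm}[{cf.\ \cite[Theorem 6.36]{Fuh25}}]\label{thm:comparison}
Under the equivalences of Theorem~\ref{thm:equivalence}, the functor $\Psi^H$ agrees, as a symmetric monoidal functor, with the modular fixed point functor of Balmer-Gallauer. The same holds for any symmetric monoidal left adjoint which satisfies \eqref{eq:free} and induces the identity on the endomorphism ring of the unit.
\end{thm}
\begin{proof}
By \eqref{eq:free}, such a functor takes $\HR[X]$ to $\HR[X^H]$, naturally and monoidally in the finite $G$-set $X$. So it restricts to a tensor functor $\perm(G;R)\to\perm(W;R)$. This is $R$-linear, because scalars act by tensoring with endomorphisms of the unit. It is $\Br^H$ by Lemma~\ref{lem:rigidity}, and Lemma~\ref{lem:morita} finishes the proof.
\end{proof}

\begin{re}
For finite $G$, our $\Psi^H$ is the functor of \cite[Definition 6.13]{Fuh25}. For profinite $G$, the functor of \cite[Definition 6.34]{Fuh25} is the colimit of the functors for the groups $G/N$, formed from geometric fixed points and base change. By its construction it satisfies \eqref{eq:free} and is the identity on the endomorphisms of the unit. So the theorem covers that definition too, and shows that it agrees with ours.
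\end{re}

\section{Picard Groups and Borel-Smith Class Functions}\label{sec:picard}

Let $k$ be a field of characteristic $p$. Until Corollary~\ref{cor:prop}, $G$ is a finite $p$-group. Every non-zero $kG$-module has a non-zero fixed vector. So for an orbit $O$, every non-zero submodule of $k(O)$ contains the sum of the elements of $O$. In particular $k(O)$ is indecomposable, and $\perm(G;k)$ is idempotent complete by Krull-Schmidt. Invertible objects are compact because the unit is. Theorem~\ref{thm:equivalence} thus identifies the Picard group of $\Mod_{\Hk}(\Sp^G)$ with that of $\Kb(\perm(G;k))$.

\begin{cons}
If $C\in\Kb(\perm(G;k))$ is invertible, then so is the complex of vector spaces $\Br^HC$. Its total homology is therefore one-dimensional, and we write $h_C(H)$ for the degree in which it lies. This defines a homomorphism $\theta\colon C\mapsto h_C$ from the Picard group to the integer-valued functions on conjugacy classes of subgroups. By Theorems \ref{thm:equivalence} and \ref{thm:comparison}, $h_C(H)$ is also the degree in which the homotopy of $\res^W_1\Psi^HM$ lies, where $M$ is the corresponding $\Hk$-module.

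The matrix description shows that $\theta$ commutes with restriction to subgroups, and that for $N\trianglelefteq G$
\begin{equation}\label{eq:marks}
h_{\Br^NC}(K/N)=h_C(K)\quad(K\geq N),\qquad h_{\infl D}(K)=h_D(KN/N).
\end{equation}
For a virtual real representation $V$, the module $\Hk\otimes S^V$ is invertible. By \eqref{eq:free} its image under $\theta$ is the dimension function $\dim V\colon H\mapsto\dim_{\mathbb{R}}V^H$.
\end{cons}

\begin{defi}[{\cite[Section III.5]{tD87}}]
The group $\CFb(G)$ of \emph{Borel-Smith functions} consists of the integer-valued functions $h$ on conjugacy classes of subgroups which satisfy the following for all $N\trianglelefteq H\leq G$.
\begin{enumerate}
\item[(B1)] If $H/N\cong C_p\times C_p$, then $h(N)-\sum_{N<K<H}h(K)+p\,h(H)=0$.
\item[(B2)] If $H/N$ is $C_p$ with $p$ odd, or $C_4$, then $h(N)\equiv h(K)\pmod 2$.
\item[(B3)] If $H/N\cong Q_8$, then $h(N)\equiv h(K)\pmod 4$.
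\end{enumerate}
In (B2) and (B3), $K/N$ is the unique subgroup of order $p$ in $H/N$.
\end{defi}

Call a bounded complex with terms $C_m=k(X_m)$ \emph{minimal} if no component $k(O)\to k(O')$ of its differential, for orbits $O\subseteq X_m$ and $O'\subseteq X_{m-1}$, is an isomorphism. Such a component can be split off as a contractible summand by row and column operations. So every bounded complex is homotopy equivalent to a minimal one. The dual of a minimal complex is minimal, and $\Br^H$ commutes with duals.

\begin{lem}\label{lem:cycle}
Let $C$ be minimal, and let $H$ be the stabiliser of a point of $X_m$. If $X_{m+1}^H=\emptyset$, then $\Br^HC$ has non-zero homology in degree $m$.
\end{lem}
\begin{proof}
Let $O$ be the orbit of the point and $\sigma=\sum_{x\in O^H}x\in k(X_m^H)$. This is non-zero, and there are no non-zero boundaries in degree $m$. We show that $\sigma$ is a cycle. Let $y\in X_{m-1}^H$ have stabiliser $K\geq H$. By \eqref{eq:count}, applied first to $H$ and then to $K$, the coefficient of $y$ in the boundary of $\sigma$ is
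$$c=\sum_{x\in O^H}d_{yx}=\sum_{x\in O}d_{yx}=\sum_{x\in O^K}d_{yx}.$$
Suppose $c\neq0$. Then $O^K\neq\emptyset$, so $|K|\leq|H|$ and $K=H$. The middle expression shows that the component $k(O)\to k(Gy)$ of $d$ does not kill the sum of the elements of $O$, so it is injective. Its source and target have the same dimension. It is therefore an isomorphism, contrary to minimality.
\end{proof}

\begin{rec}\label{rec:periods}
The quotient of $\mathrm{D}_{\mathrm{b}}(kG)$ by the perfect complexes is the stable module category, with shift $\Omega^{-1}$ \cite[Theorem 2.1]{Ric89}. Suppose that $\Omega^nk\cong k$ in this category. Then $n$ is even if $G$ is $C_p$ with $p$ odd or $C_4$, it is divisible by $4$ if $G=Q_8$, and it is zero if $G=C_p\times C_p$. Indeed, the dimensions of $k,\Omega k,\Omega^2k,\dots$ repeat the pattern $1,|G|-1$ in the cyclic cases, repeat the pattern $1,7,9,7$ for $Q_8$, and are unbounded for $C_p\times C_p$. These values are read off from the standard resolutions, see \cite[Chapter XII]{CE56}.
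\end{rec}

\begin{prop}\label{prop:periodic}
Let $C$ be invertible with $h_C(H)=0$ for all $H\neq1$, and put $n=h_C(1)$. Then $\Omega^nk\cong k$ in the stable module category. If $n=0$, then $C\simeq k$. In particular, $\theta$ is injective.
\end{prop}
\begin{proof}
We may assume that $G\neq1$ and that $C$ is minimal. Suppose that some $X_m$ with $m>0$ is not free, and take the largest such $m$. Lemma~\ref{lem:cycle}, applied to a non-trivial stabiliser $H$ in $X_m$, gives $h_C(H)=m$, a contradiction. The same argument applies to the dual of $C$. Hence $X_m$ is free for all $m\neq0$.

For $H\neq1$ we now have $\Br^HC=k(X_0^H)$, so $X_0^H$ is a single point. Thus $X_0$ is the union of a fixed point and a free $G$-set, and $C\cong k$ modulo perfect complexes. On the other hand $C\cong\Sigma^nk$ in $\mathrm{D}_{\mathrm{b}}(kG)$, since $G$ acts trivially on the one-dimensional homology. So $\Omega^nk\cong k$.

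Let $n=0$. If the top non-zero term of $C$ had positive degree, Lemma~\ref{lem:cycle} with $H=1$ would give homology in that degree. The same holds for the dual. So $C$ is concentrated in degree $0$, and $C=k$.
\end{proof}

\begin{prop}\label{prop:borelsmith}
For every invertible $C$ we have $h_C\in\CFb(G)$.
\end{prop}
\begin{proof}
To check a condition at $N\trianglelefteq H$, replace $C$ by $\Br^N\res^G_HC$. We may then assume that $N=1$ and $H=G$ is one of the groups in the definition. Write $h=h_C$. By \eqref{eq:marks}, for each $K\trianglelefteq G$ the function $L\mapsto h(LK)$ belongs to the image of $\theta$, being the image of $\infl\Br^KC$. Hence so does the function
$$h'(L)=\begin{cases}h(L)-\sum_{1<K<G}h(LK)+p\,h(G)&\text{if }G=C_p\times C_p,\\ h(L)-h(LZ)&\text{otherwise,}\end{cases}$$
where $Z$ is the unique subgroup of order $p$ in the second case. In both cases $h'(L)=0$ for $L\neq1$. So $\Omega^{h'(1)}k\cong k$ by Proposition~\ref{prop:periodic}. The restrictions on $h'(1)$ in Recollection~\ref{rec:periods} are exactly (B1), (B2) and (B3).
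\end{proof}

In particular, dimension functions of virtual real representations are Borel-Smith functions. It remains to prove the converse. We use the following textbook result \cite[Theorem 5.4.10]{Gor80}: a $p$-group with no normal subgroup isomorphic to $C_p\times C_p$ is cyclic, generalised quaternion, or dihedral or semidihedral of order at least $16$.

\begin{prop}[Dotzel-Hamrick, tom Dieck]\label{prop:realisation}
Every $h\in\CFb(G)$ is the dimension function of a virtual real representation.
\end{prop}
\begin{proof}
We use induction on $|G|$, the case $G=1$ being clear. Choose a central subgroup $Z$ of order $p$. If $G$ has a normal subgroup $E\cong C_p\times C_p$, choose $Z$ inside $E$. By induction we can subtract the dimension function of a virtual representation inflated from $G/Z$, and so assume that
\begin{equation}\label{eq:vanish}
h(H)=0\quad\text{whenever }Z\leq H.
\end{equation}

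\emph{Case 1: $E$ exists.} Let $\cL$ be the set of the $p$ complements of $Z$ in $E$, and let $G_0=C_G(E)$. The group $G$ acts on $\cL$. Every stabiliser is $G_0$, since a $p$-element which normalises a group of order $p$ centralises it. We claim that for every $H\leq G$, with $H_0=H\cap G_0$,
\begin{equation}\label{eq:induction}
h(H)=\sum_{L\in\cL/H}h(H_0L).
\end{equation}
This suffices. For one $L$ in each $G$-orbit, choose by induction a virtual representation $V_L$ of $G_0/L$ with $\dim V_L^{K/L}=h(K)$ for $L\leq K\leq G_0$. By the double coset formula, the right-hand side of \eqref{eq:induction} is the dimension function of $\bigoplus_{L\in\cL/G}\ind_{G_0}^G\infl V_L$.

If $Z\leq H$, both sides of \eqref{eq:induction} vanish, so assume $Z\nleq H$. Suppose first that $H\leq G_0$, so that $H$ acts trivially on $\cL$. If $H\cap E=1$, then \eqref{eq:induction} is (B1) for $HE/H$, in view of \eqref{eq:vanish}. Otherwise $H\cap E\in\cL$. This complement contributes $h(H)$, and the others contribute $h(HE)=0$.

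Now suppose $H\nleq G_0$. Then $H$ is transitive on $\cL$ and $[H:H_0]=p$. The groups $H_0L$ are conjugate, so the case already treated gives $h(H_0)=p\,h(H_0L)$. It remains to see that $h(H_0)=p\,h(H)$. Pick $t\in H\setminus H_0$ and $e\in E\setminus Z$. As $t$ acts trivially on $E/Z$ but not on $E$, we have $ete^{-1}=tz$ for a generator $z$ of $Z$. The groups strictly between $H_0$ and $HZ$ are therefore $H_0Z$ and the $p$ conjugates $e^iHe^{-i}=\langle H_0,tz^i\rangle$. So (B1) for $HZ/H_0\cong C_p\times C_p$ and \eqref{eq:vanish} give $h(H_0)=p\,h(H)$.

\emph{Case 2: $E$ does not exist.} Then $G$ is on the list above and has a cyclic subgroup $A\geq Z$ of index at most $2$. A non-trivial subgroup which does not contain $Z$ meets $A$ trivially. It is thus generated by an involution $s\notin A$, and $G$ is dihedral or semidihedral. Such an $s$ inverts the elements of order $4$ in $A$, so it is conjugate to $sz$, where $Z=\langle z\rangle$. Then (B1) for $\langle s,z\rangle$ gives $h(1)=2h(\langle s\rangle)$. Consequently, a Borel-Smith function satisfying \eqref{eq:vanish} is determined by $h(1)$.

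In each case there is a real representation $V$ with $V^Z=0$ whose dimension divides $h(1)$:
\begin{itemize}
\item For $G=C_2$, take the sign representation.
\item For the other cyclic groups and the dihedral groups, take a faithful representation on the plane. Here $h(1)$ is even by (B2).
\item For the quaternion and semidihedral groups, induce a faithful plane representation from $A$. These groups contain a $Q_8$ with centre $Z$, so $4$ divides $h(1)$ by (B3).
\end{itemize}
The function $\dim V$ is a Borel-Smith function satisfying \eqref{eq:vanish}. Hence $h$ is an integer multiple of it.
\end{proof}

\begin{thm}[{\cite{Mil24b}, cf.\ \cite[Theorem 7.8]{Fuh25}}]\label{thm:picard}
For a finite $p$-group $G$, the map
$$\theta\colon\Pic(\Mod_{\Hk}(\Sp^G))\to\CFb(G)$$
is an isomorphism. Every invertible module has the form $\Hk\otimes S^V$ for a virtual real representation $V$.
\end{thm}
\begin{proof}
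The map is injective by Proposition~\ref{prop:periodic} and takes values in $\CFb(G)$ by Proposition~\ref{prop:borelsmith}. By Proposition~\ref{prop:realisation}, the modules $\Hk\otimes S^V$ already map onto $\CFb(G)$.
\end{proof}

For a pro-$p$-group $G$, let $\CFb(G)$ be the group of functions on open subgroups which have the form $H\mapsto h(HN/N)$ for some open normal $N$ and some $h\in\CFb(G/N)$.

\begin{cor}[{cf.\ \cite[Corollary 7.10]{Fuh25}}]\label{cor:prop}
For a pro-$p$-group $G$ there is an isomorphism $\Pic(\Mod_{\Hk}(\Sp^G))\cong\CFb(G)$.
\end{cor}
\begin{proof}
The category $\perm(G;k)$ is the directed union of the full tensor subcategories $\perm(G/N;k)$. It is therefore idempotent complete, and the same description as a union holds for the bounded homotopy categories. By Theorem~\ref{thm:equivalence}, the Picard group is the directed union of the Picard groups for the $G/N$. Theorem~\ref{thm:picard} and \eqref{eq:marks} identify this with the union of the groups $\CFb(G/N)$, which is $\CFb(G)$.
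\end{proof}

\end{document}
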